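\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Projected Volumes: the Exact Convex Hull and the Sharp Distance to the Uniform Cover Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body $T\subset\R^n$ of positive volume has $2^n-1$ projections onto coordinate subspaces, and the logarithms of their volumes form a vector. Let $\psi_n$ be the set of vectors that arise in this way. The uniform cover inequalities of Bollob\'as and Thomason confine $\psi_n$ to a polyhedral cone $BT_n$. Leader, Ran\dj elovi\'c and R\"aty proved that $BT_n$ is the closed convex hull of $\psi_n$, and that for $n\ge4$ neither the closure nor the convex hull can be omitted.

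We determine what happens when they are omitted. First, we describe $\conv(\psi_n)$ exactly, by linear inequalities with prescribed equality cases, and show that it consists of the vectors all of whose large multiples lie in $\psi_n$. Second, we prove that the Hausdorff distance between $\psi_n$ itself and $BT_n$, in the supremum norm, is $(n-6)\log2+o(1)$. Thus the uniform cover inequalities characterise projected volumes up to a factor of $(1+o(1))2^{n-6}$, and this is best possible.
\end{abstract}

\section{Introduction}

By a \textit{body} we mean a compact subset of $\R^n$. For a non-empty $A\subset[n]=\{1,\dots,n\}$ we regard $\R^A$ as a coordinate subspace of $\R^n$, and we write $T_A$ for the projection of a body $T$ onto $\R^A$ and $|T_A|$ for its $|A|$-dimensional volume. If $T$ has positive volume, its \textit{log projection vector} $x(T)\in\R^{2^n-1}$ is given by $x(T)_A=\log|T_A|$, all logarithms being natural. Such vectors are called \textit{constructible}, and they make up the \textit{constructible region} $\psi_n$. The unit cube shows that $0\in\psi_n$.

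Which vectors are constructible? The basic restriction is due to Bollob\'as and Thomason [1]. A list $Y_1,\dots,Y_l$ of non-empty subsets of $Y$ is a \textit{$k$-uniform cover} of $Y$ if each point of $Y$ lies in exactly $k$ of them.

\begin{thm}[{[1]}]
For every body $T$ and every $k$-uniform cover $Y_1,\dots,Y_l$ of a set $Y\subset[n]$ we have $\prod_i|T_{Y_i}|\ge|T_Y|^k$.
\end{thm}

So $\psi_n$ lies in the cone $BT_n$ defined by all the inequalities $\sum_ix_{Y_i}\ge kx_Y$. Tan and Zeng [8] conjectured that $\conv(\psi_n)=BT_n$, and Leader, Ran\dj elovi\'c and R\"aty [6] settled this as follows. (A discrete relative of the problem, for the face numbers of coloured complexes, had been studied by Walker [9].)

\begin{thm}[{[6]}]\label{LRR}
We have $\overline{\conv}(\psi_n)=BT_n$. For $n\ge4$ the set $\conv(\psi_n)$ is not closed and $\psi_n$ is not convex.
\end{thm}

This leaves two questions. Which points of $BT_n$ belong to $\conv(\psi_n)$? And how far can a point of $BT_n$ be from $\psi_n$ itself? We answer the first exactly, and the second up to an error that tends to zero.

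We need some definitions. For $z\in\R^B$ and $S\subset B$ put $z(S)=\sum_{i\in S}z(i)$. A \textit{profile} on $B$ is a real function $f$ on the subsets of $B$ with $f(\emptyset)=0$. It \textit{splits along} $S\subset B$ if
$$f(R)=f(R\cap S)+f(R\setminus S)\quad\text{for all }R\subset B.$$
A \textit{certificate} for $v\in\R^{2^n-1}$ consists of a vector $z_B\in\R^B$ and a profile $f_B$ on $B$, for each non-empty $B\subset[n]$, such that
\begin{itemize}
\item[(a)] $z_B(B)=f_B(B)=v_B$;
\item[(b)] $z_B(S)\le f_B(S)$ for $S\subset B$, with equality only if $f_B$ splits along $S$;
\item[(c)] $f_B(S)\le f_A(S)$ for $\emptyset\ne S\subset A\subset B$, with equality only if $f_B$ and $f_A$ agree on all subsets of $S$.
\end{itemize}
Without the two clauses about equality, these conditions describe $BT_n$ (use Lemma \ref{core} below and take $f_B(S)=v_S$). Our first main result says that these clauses are exactly what the conjecture of Tan and Zeng was missing.

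\begin{thm}\label{hull}
For $v\in\R^{2^n-1}$ the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $v\in\conv(\psi_n)$.
\item[\textup{(ii)}] $v$ has a certificate.
\item[\textup{(iii)}] $\lambda v\in\psi_n$ for all sufficiently large real $\lambda$.
\end{itemize}
\end{thm}

For interior points of $BT_n$, statement (iii) is Lemma 12 of [6]. Theorem \ref{hull} decides every boundary point as well.

For the second question, let
$$d_n=\sup_{v\in BT_n}\ \inf_{x\in\psi_n}\|x-v\|_\infty$$
be the Hausdorff distance between $\psi_n$ and $BT_n$. The arguments of [6] show that $d_n>0$ for $n\ge4$. The proof of Lemma 12 there also shows implicitly that $d_n$ is finite, though no bound is given. Our second main result is the following.

\begin{thm}\label{dist}
As $n\to\infty$ we have
$$d_n=(n-6)\log2+o(1).$$
Moreover, for $n\ge2$ and every $v\in BT_n$ there is a body $T$ with
$$e^{v_A}\le|T_A|\le2^{n-2}e^{v_A}\quad\text{for all }A.$$
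For fixed $\epsilon>0$ and large $n$, the factor $2^{n-2}$ cannot be replaced by $(1-\epsilon)2^{n-2}$.
\end{thm}

Applying this to $\lambda v$ and letting $\lambda\to\infty$ recovers the first part of Theorem \ref{LRR}. The upper bounds in Theorem \ref{dist} are short. Most of the work goes into finding a vector that forces almost all of the $2^n$ projections $T_B$ to have essentially disjoint shadows on the coordinate planes.

We prove Theorem \ref{hull} in Section 2 and Theorem \ref{dist} in Section 3. In Section 4 we show that membership of $\conv(\psi_n)$ can be tested in polynomial time. We also find, asymptotically, how far $BT_n$ must be translated along $(1,\dots,1)$ in order to lie inside $\psi_n$. Throughout, we use the idea from [6] and [8] of building bodies out of boxes that lie in coordinate subspaces.

\section{Proof of Theorem \ref{hull}}

We shall obtain certificates from entropy. If a random vector $X$ in $\R^B$ has bounded density and bounded support, then so does each marginal $X_S$, and so the differential entropies $h(X_S)$ are finite. We use the standard properties of $h$ (see [3]), among them that $h(X_S)\le\log|K|$ if $X_S\in K$ almost surely. The following lemma is the chain rule argument of Llewellyn and Radhakrishnan for Shearer's inequality. It was used to detect product structure by Ellis, Friedgut, Kindler and Yehudayoff [4].

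\begin{lem}\label{ent}
Let $X$ be as above. Given an ordering of $B$, define $y\in\R^B$ by $y(i)=h(X_i\mid X_j:j\text{ precedes }i)$. Then $y(B)=h(X)$, and $y(S)\le h(X_S)$ for all non-empty $S\subset B$. If $S\neq B$ and $y(S)=h(X_S)$ for every ordering, then $X_S$ and $X_{B\setminus S}$ are independent.
\end{lem}

\begin{proof}
The chain rule gives $y(B)=h(X)$. Removing the conditioning on coordinates outside $S$ cannot decrease $y(i)$, so it also gives $y(S)\le h(X_S)$. If $S$ comes last in the ordering then $y(S)=h(X_S\mid X_{B\setminus S})$, and this equals $h(X_S)$ only in the case of independence.
\end{proof}

\begin{lem}\label{nec}
Every constructible vector has a certificate.
\end{lem}

\begin{proof}
Let $v=x(T)$. Let $X^B$ be uniformly distributed on $T_B$, let $\mu_{B,S}$ be the density of its marginal $X^B_S$, and for non-empty $S\subset B$ put
$$f_B(S)=\log|\{\mu_{B,S}>0\}|.$$
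Let $z_B$ be the average, over all orderings of $B$, of the vectors that Lemma \ref{ent} assigns to $X^B$. (This is the Shapley value of the entropy function; compare [7].) As $h(X^B)=\log|T_B|$, condition (a) holds.

For (b), we have $z_B(S)\le h(X^B_S)\le f_B(S)$. Suppose that equality holds, where we may assume $\emptyset\ne S\ne B$. Then $y(S)=h(X_S^B)$ for every ordering, so $X^B_S$ and $X^B_{B\setminus S}$ are independent. Hence for each $R$ meeting both $S$ and $B\setminus S$, the density $\mu_{B,R}$ is almost everywhere the product of $\mu_{B,R\cap S}$ and $\mu_{B,R\setminus S}$. Thus $f_B$ splits along $S$.

For (c), note that $X^B_A$ has a density and takes values in $T_A$. Its law is therefore absolutely continuous with respect to that of $X^A$, and the same is true of the marginals on $S$. So $\{\mu_{B,S}>0\}\subset\{\mu_{A,S}>0\}$ up to a null set, giving $f_B(S)\le f_A(S)$. If equality holds then the laws of $X^B_S$ and $X^A_S$ are mutually absolutely continuous. So are their marginals on any non-empty $R\subset S$, whence $f_B(R)=f_A(R)$.
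\end{proof}

The converse needs more than one box in each subspace, because the equality cases force certain projections to be exact products, and forming these products creates new boxes. We shall include every box that the certificate permits, and show that in each factor a single box dominates.

Write $f|_S$ for the restriction of a profile $f$ to the subsets of $S$. For profiles $f,f'$ on disjoint sets $B,B'$, define a profile on $B\cup B'$ by $(f\oplus f')(R)=f(R\cap B)+f'(R\cap B')$. Call a profile \textit{indecomposable} if it splits along no non-empty proper subset of its ground set. For profiles $g,f$ on the same set, write $g\preceq f$ if $g\le f$ pointwise and $g|_S=f|_S$ whenever $g(S)=f(S)$. It is immediate that $\preceq$ is transitive and is preserved by restriction and by $\oplus$. Condition (c) says that $f_B|_A\preceq f_A$.

\begin{lem}\label{suff}
If $v$ has a certificate then $\lambda v\in\psi_n$ for all sufficiently large $\lambda$.
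\end{lem}

\begin{proof}
By splitting repeatedly, choose a partition $\pi_B$ of each $B$ such that $f_B=\bigoplus_{E\in\pi_B}f_B|_E$ with every summand indecomposable. We have $z_B(E)\le f_B(E)$ for $E\in\pi_B$, and both sides sum to $v_B$, so $z_B(E)=f_B(E)$. If $\emptyset\ne S\subsetneq E$ then $z_B(S)<f_B(S)$, since otherwise $f_B|_E$ would split along $S$ by (b).

Let $\cG$ be the set of all the profiles $f_B|_E$ with $E\in\pi_B$, equal profiles being counted once. Let $E_g$ be the ground set of $g\in\cG$. By the above we can fix $w_g\in\R^{E_g}$ with
\begin{equation}\label{strict}
w_g(E_g)=g(E_g),\qquad w_g(S)<g(S)\quad\text{for }\emptyset\ne S\subsetneq E_g.
\end{equation}

A \textit{word} on $B$ is a map $\sigma:B\to\cG$ with $i\in E_{\sigma(i)}$ for all $i$. Its \textit{weight} is $\sum_{i\in B}w_{\sigma(i)}(i)$. For a profile $f$ on $B$, let $W(f)$ be the set of words $\sigma$ on $B$ with the following property: $B$ has a partition into non-empty sets $P_1,\dots,P_r$ such that $\sigma$ takes a constant value $g_j$ on $P_j$ and
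$$g_1|_{P_1}\oplus\dots\oplus g_r|_{P_r}\preceq f.$$
The $g_j$ need not be distinct.

\medskip
\noindent\textbf{Claim.} The sets $W(f)$ have the following properties.
\begin{itemize}
\item[(W1)] If $\sigma\in W(f_B)$ and $\emptyset\neq A\subset B$, then $\sigma|_A\in W(f_A)$.
\item[(W2)] $W(f\oplus f')=W(f)\times W(f')$.
\item[(W3)] For $g\in\cG$, the constant word with value $g$ lies in $W(g)$ and has weight $g(E_g)$. Every other word in $W(g)$ has smaller weight.
\end{itemize}

\noindent\textit{Proof of Claim.} Restricting the partition shows that $\sigma\in W(f)$ implies $\sigma|_A\in W(f|_A)$. Together with $f_B|_A\preceq f_A$ this gives (W1). It also gives one inclusion in (W2), and the other follows by taking the union of two partitions.

The first sentence of (W3) is clear. For $\sigma\in W(g)$, with a partition as above, the weight of $\sigma$ is
$$\sum_jw_{g_j}(P_j)\le\sum_jg_j(P_j)\le g(E_g).$$
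Suppose that both inequalities are equalities. The first gives $P_j=E_{g_j}$ for all $j$, by \eqref{strict}. The second then gives $g_1\oplus\dots\oplus g_r=g$, by the definition of $\preceq$. Since $g$ is indecomposable, $r=1$ and $g_1=g$. The claim follows.

\medskip
Given $\lambda>0$ and $u\in[-1,0]^{\cG}$, choose pairwise disjoint compact intervals $I_{g,i}$, for $g\in\cG$ and $i\in E_g$, of lengths $\exp(\lambda w_g(i)+u_g/|E_g|)$. For a word $\sigma$ on $B$ let $Q_\sigma=\prod_{i\in B}I_{\sigma(i),i}\subset\R^B$, and put
$$T=\bigcup_B\ \bigcup_{\sigma\in W(f_B)}Q_\sigma.$$
The projection of $Q_\sigma$ onto $\R^A$ is null unless $A\subset B$, in which case it is $Q_{\sigma|_A}$. Distinct words on $A$ give disjoint boxes. So by (W1) and (W2),
\begin{equation}\label{prod}
|T_A|=\sum_{\sigma\in W(f_A)}|Q_\sigma|=\prod_{E\in\pi_A}V_{f_A|_E},\qquad\text{where }V_g=\sum_{\sigma\in W(g)}|Q_\sigma|.
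\end{equation}
By (W3) we have $V_g=e^{\lambda g(E_g)}(e^{u_g}+\eta_g(u))$, where $\eta_g$ is continuous and non-negative, and tends to $0$ uniformly in $u$ as $\lambda\to\infty$. Take any $\lambda$ so large that every $\eta_g$ is at most $1/2$. Then $u\mapsto(\log(1-\eta_g(u)))_{g\in\cG}$ maps $[-1,0]^{\cG}$ continuously into itself, and has a fixed point by Brouwer's theorem. For this $u$ we have $V_g=e^{\lambda g(E_g)}$ for every $g$, and \eqref{prod} becomes $|T_A|=e^{\lambda f_A(A)}=e^{\lambda v_A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
A positive linear combination of certificates is a certificate for the corresponding combination of vectors. Indeed, if an inequality in (b) or (c) is an equality for the combination, then it is an equality for each term, so each term satisfies the required linear equations. Hence Lemma \ref{nec} shows that (i) implies (ii). Lemma \ref{suff} shows that (ii) implies (iii). Finally, (iii) implies (i) because $0\in\psi_n$.
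\end{proof}

As an illustration, take the vector in $BT_4$ used in [6], which has $v_{13}=v_{24}=2$, $v_{123}=v_{234}=1$, $v_i=1$ for all $i$, and all other entries $0$. Suppose it has a certificate. For $B=123$ and each pair $A\subset B$ we have $z_B(A)\le f_B(A)\le f_A(A)=v_A$, and summing over the three pairs shows that these are equalities. So (c) and (b) give $f_{23}(2)=f_{123}(2)=v_{123}-v_{13}=-1$. The same reasoning for $B=234$ gives $f_{23}(2)=v_{234}-v_{34}=1$, a contradiction.

\section{Proof of Theorem \ref{dist}}

A \textit{fractional cover} of $B$ is a family of weights $c_A\ge0$, for non-empty $A\subset B$, with $\sum_{A\ni i}c_A=1$ for each $i\in B$. Thus $z(B)=\sum_Ac_Az(A)$ for all $z\in\R^B$. Applying Lemma \ref{ent} to a uniform point of a body $K\subset\R^B$ of positive volume gives the weighted form of Theorem 1:
\begin{equation}\label{weighted}
\sum_Ac_A\log|K_A|\ge\log|K|.
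\end{equation}
Define the \textit{core} of $v$ at $B$ to be
$$C_B(v)=\{z\in\R^B:\ z(B)=v_B,\ z(A)\le v_A\text{ for all non-empty }A\subset B\}.$$
The next lemma is well known. It is the Bondareva--Shapley theorem (see [2]), and it underlies the Box Theorem of [1].

\begin{lem}\label{core}
We have $v\in BT_n$ if and only if every core $C_B(v)$ is non-empty.
\end{lem}

\begin{proof}
By linear programming duality, the maximum of $z(B)$ subject to $z(A)\le v_A$ for all non-empty $A\subset B$ is the minimum of $\sum_Ac_Av_A$ over fractional covers of $B$. This minimum is attained at a rational point, which is a rescaled uniform cover. So it equals $v_B$ exactly when all uniform cover inequalities for $B$ hold.
\end{proof}

Call a pair of reals $(p,q)$ \textit{achievable} if for every $v\in BT_n$ there is a body $T$ with
$$-p\le x(T)_A-v_A\le q\quad\text{for all }A.$$
Our lower bounds come from the following lemma. The idea is that a core consisting of one point dictates the shape of $T_B$, and that bodies of very different shapes cannot share much of a projection.

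\begin{lem}\label{key}
Let $\cB$ be a family of non-empty subsets of $[n]$, let $z_B\in\R^B$ for $B\in\cB$, and define
\begin{equation}\label{max}
v_A=\max\big(\{0\}\cup\{z_B(A):A\subset B\in\cB\}\big).
\end{equation}
Suppose that each $B\in\cB$ has a fractional cover $c^B$, with support $\cF_B$, and that
\begin{itemize}
\item[\textup{(H1)}] $z_B(i)\ne z_{B'}(i)$ whenever $B,B'\in\cB$ are distinct and $i\in B\cap B'$;
\item[\textup{(H2)}] $z_B(A)=v_A$ for all $A\in\cF_B$;
\item[\textup{(H3)}] the indicator vectors of the sets in $\cF_B$ span $\R^B$.
\end{itemize}
If $(p,q)$ is achievable, then there are numbers $\theta_{B,A}>0$, for $B\in\cB$ and $A\in\cF_B$, with
\begin{equation}\label{theta}
\sum_{B:\,A\in\cF_B}\theta_{B,A}\le e^q\ \text{ for each }A,\qquad
\sum_{A\in\cF_B}c^B_A\log\theta_{B,A}\ge-p\ \text{ for each }B.
\end{equation}
\end{lem}

\begin{proof}
For each $A$, the core $C_A(v)$ contains either the zero vector or the restriction of some $z_B$, according to where the maximum in \eqref{max} is attained. So $v\in BT_n$. If $B\in\cB$ and $z\in C_B(v)$, then by (H2)
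\begin{equation}\label{tight}
v_B=\sum_Ac^B_Az(A)\le\sum_Ac^B_Av_A=z_B(B)\le v_B.
\end{equation}
Equality holds throughout, so $z(A)=z_B(A)$ for $A\in\cF_B$. By (H3) we get $C_B(v)=\{z_B\}$.

For each positive integer $\lambda$ choose a body $T$ with $-p\le x(T)_A-\lambda v_A\le q$ for all $A$. In this proof $n$ is fixed, and all limits are taken as $\lambda\to\infty$, possibly along a subsequence.

\medskip
\noindent\textbf{Claim.} Let $i\in B\in\cB$. Let $X$ be a random point of $T_B$ with density at most $M/|T_B|$, where $M$ does not depend on $\lambda$. Then $h(X_i)/\lambda\to z_B(i)$.

\medskip
\noindent\textit{Proof of Claim.} Apply Lemma \ref{ent} with $i$ first in the ordering, so that $y(i)=h(X_i)$. We have $y(S)\le\log|T_S|\le\lambda v_S+q$ for all non-empty $S\subset B$, and $y(B)=h(X)\ge\lambda v_B-p-\log M$. The coordinates of $y/\lambda$ are bounded above and their sum is bounded below, so $y/\lambda$ is bounded. Each of its limit points lies in $C_B(v)=\{z_B\}$, as required.

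\medskip
Let $\mu_{B,i}$ be the density of the $i$-th coordinate of a uniform point of $T_B$. For distinct $B,B'\in\cB$ containing $i$, we show that
\begin{equation}\label{overlap}
\delta=\int\min(\mu_{B,i},\mu_{B',i})\to0.
\end{equation}
If not, pass to a subsequence on which $\delta$ is bounded away from $0$, and consider the probability density $\nu=\min(\mu_{B,i},\mu_{B',i})/\delta$. The function
$$\xi\mapsto\frac{\nu(\xi_i)}{\mu_{B,i}(\xi_i)\,|T_B|}\qquad(\xi\in T_B),$$
with $0/0$ read as $0$, is a probability density on $T_B$. It is at most $1/(\delta|T_B|)$, and its $i$-th marginal is $\nu$. So $h(\nu)/\lambda\to z_B(i)$ by the claim. Likewise $h(\nu)/\lambda\to z_{B'}(i)$, contradicting (H1). This proves \eqref{overlap}.

Let $J_{B,i}\subset\R$ be the set on which $\mu_{B,i}>\mu_{B',i}$ for every other $B'\in\cB$ containing $i$. For fixed $i$ these sets are disjoint, and by \eqref{overlap} the integral of $\mu_{B,i}$ outside $J_{B,i}$ tends to $0$. By inner regularity there are compact sets
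$$K^B\subset T_B\cap\prod_{i\in B}J_{B,i}\qquad\text{with }|K^B|/|T_B|\to1.$$
Consider the numbers $e^{-\lambda v_A}|(K^B)_A|$. For fixed $A$ the sets $(K^B)_A$ are disjoint subsets of $T_A$, so these numbers satisfy the first inequality in \eqref{theta}. By \eqref{weighted} and \eqref{tight} they satisfy the second up to an error tending to $0$. They are therefore bounded above and bounded away from zero, and we let $\theta_{B,A}$ be their limits along a subsequence.
\end{proof}

We now apply this with $\cB$ consisting of almost all sets, and with covers that put almost all their weight on pairs.

\begin{lem}\label{lower}
If $p,q\in[0,n]$ and $(p,q)$ is achievable, then
$$q\ge(n-2)\log2-\frac{4p}{n}-o(1),$$
where the error term depends only on $n$.
\end{lem}

\begin{proof}
Let $n$ be large. Partition $[n]$ into sets $N_1,N_2$ and give each $i\in[n]$ a label $a_i\in\{(\pm1,0),(0,\pm1)\}$, in such a way that each of the eight \textit{cells} $\{i\in N_r:a_i=a\}$ has size within $1$ of $n/8$. Call a pair $\{i,j\}$ an \textit{edge} if $a_i=-a_j$. There are $(1+o(1))n^2/8$ edges.

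Put $u_1=(1,1)$ and $u_2=(1,-1)$, and for $B\subset[n]$ write
$$b(B)=\sum_{i\in B}a_i=\beta_1(B)u_1+\beta_2(B)u_2.$$
Let $\cB$ consist of the sets $B$ such that $\beta_1(B),\beta_2(B)\ne0$ and the number of points of $B$ in each cell is within $n^{2/3}$ of $n/16$. For a uniformly random $B$, each $2\beta_r(B)$ is a translate of a $\mathrm{Bin}(n,1/2)$ variable, so it vanishes with probability $O(n^{-1/2})$. With Chebyshev's inequality this gives $|\cB|=(1-o(1))2^n$. For $B\in\cB$, both coordinates of $b(B)$ and both $\beta_r(B)$ have absolute value at most $4n^{2/3}$. All estimates below are uniform over $B\in\cB$.

\medskip
We first define the vectors $z_B$. Let $L=\lfloor n/20\rfloor$ and $\cA_r=\{A:b(A)=\pm Lu_r\}$ for $r=1,2$. Choose positive reals $\phi(A)$, for $A\in\cA_1\cup\cA_2$, that are linearly independent over $\mathbb{Q}$ and satisfy
\begin{equation}\label{order}
\phi(A)<\phi(A')\quad\text{whenever }A,A'\in\cA_r\text{ and }|A\setminus N_r|>|A'\setminus N_r|.
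\end{equation}
Fix $B\in\cB$, and let $\epsilon_r$ be the sign of $\beta_r(B)$. There is a set $A$ with $B\setminus N_r\subset A\subset B$ and $b(A)=\epsilon_rLu_r$. Indeed, to obtain one we need only delete at most $L+4n^{2/3}$ points of $B$ from each of two cells in $N_r$, and there are enough points to do so. Among \textit{all} $A\subset B$ with $b(A)=\epsilon_rLu_r$, let $A_r=A_r(B)$ be the one with least $\phi(A)$. By \eqref{order} it contains $B\setminus N_r$, so
\begin{equation}\label{union}
B=A_1\cup A_2.
\end{equation}
For $i\in B$ define
$$z_B(i)=\frac1{2L}\big\langle\epsilon_1\phi(A_1)u_1+\epsilon_2\phi(A_2)u_2,\ a_i\big\rangle.$$
This number has the form $(\pm\phi(A_1)\pm\phi(A_2))/(2L)$. By linear independence it determines $A_1$ and $A_2$, and so by \eqref{union} it determines $B$. Thus (H1) holds.

Let $v$ be given by \eqref{max}. Every $z_B$ sums to zero on each edge inside $B$, so $v_E=0$ for all edges $E$. If $A\in\cA_r$ and $A\subset B\in\cB$, then $z_B(A)=\pm\phi(A_r(B))$. The sign is positive exactly when $b(A)=\epsilon_rLu_r$, and in that case $\phi(A_r(B))\le\phi(A)$ by minimality. Hence $v_A\le\phi(A)$ for all $A\in\cA_r$, and in particular $z_B(A_r(B))=v_{A_r(B)}$. So (H2) holds if we let $\cF_B$ consist of $A_1$, $A_2$ and the edges inside $B$.

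To check (H3), suppose that $z\in\R^B$ sums to zero on every set in $\cF_B$. All four labels occur in $B$, so the edges force $z(i)=\langle s,a_i\rangle$ for some $s\in\R^2$. The sets $A_1,A_2$ then force $\langle s,u_1\rangle=\langle s,u_2\rangle=0$, so $z=0$.

\medskip
Next we construct a fractional cover of $B$ with support $\cF_B$. Give $A_r$ the weight $c_{A_r}=|\beta_r(B)|/L$, which is positive and $O(n^{-1/3})$. The weight still needed at $i\in B$ is $\rho_i=1-\sum_{r:\,i\in A_r}c_{A_r}=1-o(1)$, and
$$\sum_{i\in B}\rho_ia_i=b(B)-\sum_rc_{A_r}\epsilon_rLu_r=0.$$
So the sums $M_a=\sum_{i\in B:\,a_i=a}\rho_i$ satisfy $M_a=M_{-a}=(1+o(1))n/8$. We complete the cover by giving each edge $E=\{i,j\}\subset B$ the weight
$$c_E=\frac{\rho_i\rho_j}{M_{a_i}}=(1+o(1))\frac8n.$$
The total weight of the edges is $\kappa=(1+o(1))n/4$.

\medskip
Now take the numbers $\theta_{B,A}$ from Lemma \ref{key}. Since $\log\theta_{B,A_r}\le q\le n$ and $c_{A_r}=o(1)$, we have $\sum_Ec_E\log\theta_{B,E}\ge-p-o(n)$, the sum being over the edges inside $B$. The weighted AM--GM inequality and $0\le p\le n$ give
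$$\sum_E\frac{c_E}{\kappa}\,\theta_{B,E}\ge\exp\Big(\frac{-p-o(n)}{\kappa}\Big)\ge(1-o(1))e^{-4p/n}.$$
Here $c_E/\kappa=(1+o(1))32/n^2$. Summing over $B\in\cB$ and using the first inequality in \eqref{theta} for each edge, we obtain
$$(1+o(1))\frac{n^2}{8}e^q\ \ge\ \sum_{B\in\cB}\sum_{E\subset B}\theta_{B,E}\ \ge\ (1-o(1))\,2^n\,\frac{n^2}{32}\,e^{-4p/n}.$$
Taking logarithms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $n\ge2$, $v\in BT_n$ and $p\ge0$. By Lemma \ref{core} we may choose $z_B\in C_B(v)$ for every non-empty $B$. Let $T$ be the union of the boxes
$$\prod_{i\in B}\big[0,e^{z_B(i)-p/|B|}\big]\subset\R^B.$$
The box with $B=A$ shows that $|T_A|\ge e^{v_A-p}$. The projections of the boxes onto one axis are nested, so $|T_A|\le e^{v_A}$ when $|A|=1$. When $|A|\ge2$ we have
$$e^{-v_A}|T_A|\le\sum_{B\supset A}e^{-p|A|/|B|}\le\sum_{j=0}^{n-2}\binom{n-2}{j}e^{-2p/(j+2)}.$$

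For $p=0$ the last sum is $2^{n-2}$, and Lemma \ref{lower} with $p=0$ shows that this factor cannot be replaced by $(1-\epsilon)2^{n-2}$ for large $n$.

For $p=(n-6)\log2$ the sum is $(1+o(1))2^{n-2}\cdot2^{-4}$, because the binomial distribution is concentrated on $j=(1/2+o(1))n$. Hence $d_n\le(n-6)\log2+o(1)$. Conversely, the pair with $p=q=d_n+1/n$ is achievable, and by the upper bound just proved it satisfies $p/n\le\log2+o(1)$. Lemma \ref{lower} now gives $d_n\ge(n-2)\log2-4\log2-o(1)$.
\end{proof}

\section{Further properties of $\psi_n$}

Theorem \ref{hull} shows that $\conv(\psi_n)$, although not closed in general, is a piecewise linear object. It also gives an efficient membership test. The procedure below is the usual one for linear constraints of Horn type; compare Jonsson and B\"ackstr\"om [5].

\begin{thm}
The set $\conv(\psi_n)$ is a convex cone, and is a finite union of relatively open rational polyhedral cones. Given $v\in\mathbb{Q}^{2^n-1}$, with $n$ arbitrary, one can decide whether $v\in\conv(\psi_n)$ in time polynomial in the length of the input.
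\end{thm}

\begin{proof}
Certificates can be scaled, so $\conv(\psi_n)$ is a cone. Once we specify which inequalities in (b) and (c) are equalities, the conditions on $v$ and its certificate become homogeneous linear equations and strict inequalities with integer coefficients. The solution set is empty or a relatively open rational polyhedral cone, and hence so is its projection to the coordinates of $v$. There are finitely many specifications.

For the algorithm, fix $v$ and let $P$ be the polyhedron defined by (a) and the inequalities in (b) and (c). If $P$ is empty, reject. If some inequality not yet treated is an equality on all of $P$, treat it by adding to $P$ the equations that its equality clause demands, and repeat. At every stage $P$ contains all certificates for $v$, so rejection is correct. If we stop with $P$ non-empty, then each untreated inequality is strict at some point of $P$. Averaging, we find a point of $P$ at which they are all strict. This point is a certificate, so we accept.

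There are $O(4^n)$ inequalities, each demanding at most $2^n$ equations with bounded integer coefficients. The input has length at least $2^n-1$, so we solve only polynomially many linear programs of polynomial size.
\end{proof}

Theorem \ref{dist} allows each projection its own error. Suppose instead that we want the volumes to be \textit{exactly} proportional to prescribed values. Let $\mathbf1=(1,\dots,1)$ and
$$t_n=\inf\{t:\ BT_n+t\mathbf1\subset\psi_n\}.$$
Since $\mathbf1\in BT_n$, for every $t>t_n$ and every $v\in BT_n$ there is a body with $|T_A|=e^te^{v_A}$ for all $A$. The finiteness of $t_n$ is implicit in the proof of Lemma 12 of [6], and our upper bound follows the same top-down scheme. It turns out that the factor $e^{t_n}$ grows faster than exponentially.

\begin{thm}\label{shift}
As $n\to\infty$ we have
$$t_n=n\log\Big(\frac{n}{e\,(\log2)(\log n)}\Big)+o(n).$$
\end{thm}

\begin{proof}
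We begin with the upper bound. Suppose that $t$ satisfies
\begin{equation}\label{Sk}
\Sigma_k:=\sum_{j=1}^{n-k}\binom{n-k}{j}e^{-tj/(k+j)}<1\qquad\text{for }1\le k<n.
\end{equation}
Given $v\in BT_n$, choose $z_B\in C_B(v)$ for all $B$, and define by downward induction on $|A|$
$$\gamma_A=e^t-\sum_{B\supsetneq A}\gamma_B^{|A|/|B|}e^{z_B(A)-v_A}.$$
Inductively $0<\gamma_A\le e^t$, since for $A\neq[n]$ the sum is at most $e^t\Sigma_{|A|}$. For each $B$ take a box in $\R^B$ with side lengths $\gamma_B^{1/|B|}e^{z_B(i)}$, using pairwise disjoint intervals as sides. Their union $T$ has $|T_A|=\sum_{B\supset A}\gamma_B^{|A|/|B|}e^{z_B(A)}=e^{t+v_A}$. So \eqref{Sk} implies $t_n\le t$.

Fix $0<a<\log2$, and put $\tau=\log(n/(ea\log n))$ and $t=n\tau$, with $n$ large. Write $m=n-k$. For $1\le j\le m$ we have $t/(k+j)\ge\tau(1+(m-j)/n)$. Also $me^{-\tau m/n}\le n/(e\tau)$. Hence
$$me^{-t/(k+j)}\le\alpha e^{\tau j/n},\qquad\text{where }\alpha=\frac{a\log n}{\tau}\to a,$$
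and so for every $k$
$$\Sigma_k\le\sum_{j=1}^n\frac{(\alpha e^{\tau j/n})^j}{j!}.$$
For fixed $j$ the $j$-th term tends to $a^j/j!$. By convexity $e^{\tau j/n}\le1+je^\tau/n$, and $j!\ge(j/e)^j$, so the $j$-th term is at most $(e\alpha/j+1/\tau)^j$. This is at most $2^{-j}$ for $j\ge10$ and large $n$. By dominated convergence the sum tends to $e^a-1<1$, so \eqref{Sk} holds for large $n$. Letting $a$ increase to $\log2$ gives the upper bound.

\medskip
For the lower bound we use Lemma \ref{key} again. Fix $a>\log2$, and fix $J$ with $\sum_{j=1}^Ja^j/j!>1$. For large $n$ let
$$m=\lfloor n/\log n\rfloor,\qquad k=n-m,\qquad\ell=\lceil\log n\rceil.$$
Arrange $[n]$ in a cycle, and form a graph by joining points at cyclic distance at most $\ell$. Give its edges $E$ positive weights $\omega_E$ that are linearly independent over $\mathbb{Q}$, and let $\omega[A]$ be the total weight of the edges inside $A$.

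For $1\le j\le J$ let $\cB_j$ consist of the $(k+j)$-sets whose induced subgraph has no isolated vertex, and let $\cB=\bigcup_j\cB_j$. A random $(k+j)$-set misses all $2\ell$ neighbours of a given vertex with probability at most $(m/n)^{2\ell}=o(1/n)$, so $|\cB_j|=(1-o(1))\binom n{k+j}$. For $i\in B\in\cB$ put
$$z_B(i)=\sum_{E:\,i\in E\subset B}\omega_E-\frac{\omega[B]}{k}.$$
The coefficient of $\omega_E$ here is non-zero exactly when $E\subset B$. As $B$ is the union of its edges, $z_B(i)$ determines $B$, which gives (H1). For a $k$-set $A\subset B$ we have
$$z_B(A)=\sum_{E\subset B}\omega_E\big(|E\cap A|-1\big)=\omega[A]-\omega[B\setminus A].$$
So the vector $v$ in \eqref{max} has $v_A\le\omega[A]$ for all $k$-sets $A$, and $z_B(A)=v_A$ whenever $B\setminus A$ contains no edge.

For $B\in\cB_j$, call a $j$-set $I\subset B$ \textit{spread} if its points are pairwise more than $\ell$ steps apart in the cyclic order induced on $B$. Let $\cF_B=\{B\setminus I:I\text{ is spread}\}$, so that $|\cF_B|=(1-o(1))\binom{k+j}j$. Spread sets contain no edge, which gives (H2). The family $\cF_B$ is invariant under the cyclic shift of $B$, so the constant weight $(k+j)/(k|\cF_B|)$ makes it a fractional cover. For distinct $i,i'\in B$ we can greedily find a $(j-1)$-set $I_0$ such that $I_0\cup\{i\}$ and $I_0\cup\{i'\}$ are both spread. A vector that sums to zero on every member of $\cF_B$ is therefore constant, and hence zero. This gives (H3).

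Now suppose that $BT_n+t\mathbf1\subset\psi_n$. Then $t\mathbf1\in BT_n$, so $t\ge0$, and the pair $(-t,t)$ is achievable. By the second inequality in \eqref{theta} and AM--GM, each $B\in\cB_j$ satisfies $\sum_{A\in\cF_B}\theta_{B,A}\ge|\cF_B|e^{tk/(k+j)}$. Summing over $B$ and using the first inequality in \eqref{theta}, we get
$$(1-o(1))\sum_{j=1}^J\binom n{k+j}\binom{k+j}je^{tk/(k+j)}\le\binom nke^t.$$
We have $\binom n{k+j}\binom{k+j}j=\binom nk\binom mj$ and $e^{-tj/(k+j)}\ge e^{-tj/k}$, so
$$\sum_{j=1}^J\frac{(me^{-t/k})^j}{j!}\le1+o(1),$$
with an error term independent of $t$. By the choice of $J$, this forces $me^{-t/k}<a$ for large $n$. Therefore
$$t_n\ge(n-m)\log\frac ma=n\log\Big(\frac n{ea\log n}\Big)+o(n).$$
Letting $a$ decrease to $\log2$ finishes the proof.
\end{proof}

Theorem \ref{hull} is exact in every dimension, but the lower bounds in Theorems \ref{dist} and \ref{shift} need $n$ to be large. Since $\psi_n=BT_n$ for $n\le3$ (see [8]), the first interesting case is $n=4$, and we end by asking about it.

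\begin{ques}
What are the exact values of $d_4$ and $t_4$?
\end{ques}

\section{References}

\begin{itemize}
\item[{[1]}] B. Bollob\'as and A. Thomason, Projections of bodies and hereditary properties of hypergraphs, Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\item[{[2]}] O. N. Bondareva, Some applications of linear programming methods to the theory of cooperative games (in Russian), Problemy Kibernet. \textbf{10} (1963), 119--139.

\item[{[3]}] T. M. Cover and J. A. Thomas, \textit{Elements of Information Theory}, 2nd edition, Wiley, 2006.

\item[{[4]}] D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Geometric stability via information theory, Discrete Analysis (2016), Paper 10.

\item[{[5]}] P. Jonsson and C. B\"ackstr\"om, A unifying approach to temporal constraint reasoning, Artificial Intelligence \textbf{102} (1998), 143--155.

\item[{[6]}] I. Leader, \v{Z}. Ran\dj elovi\'c and E. R\"aty, Inequalities on projected volumes, arXiv:1909.12858.

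\item[{[7]}] L. S. Shapley, Cores of convex games, Internat. J. Game Theory \textbf{1} (1971), 11--26.

\item[{[8]}] Z. Tan and L. Zeng, On the inequalities of projected volumes and the constructible region, arXiv:1410.8663.

\item[{[9]}] S. A. Walker, Multicover inequalities on colored complexes, Combinatorica \textbf{27} (2007), 489--501.
\end{itemize}

\end{document}
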